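\documentclass[11pt]{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\co}{{{\rm co}H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\def\ot{\otimes}
\def\ul{\underline}

\begin{document}
\title[Dual bases and partial Hopf-Galois theory]{Dual bases and partial Hopf-Galois theory: a short proof of a theorem of Caenepeel and Janssen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caenepeel and Janssen gave four equivalent descriptions of faithfully flat partial
Galois extensions for a finitely generated projective bialgebra. We give a
self-contained proof that uses neither the descent theorem nor the Morita theorems.
Its main step produces a finite dual basis from the exact sequence defining the coinvariants.
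\end{abstract}
\maketitle

\section*{Introduction}
Partial coactions were introduced by Caenepeel and Janssen \cite{CJ}. Their
Galois theory culminates in \cite[Theorem 5.2]{CJ}, which extends results going
back to Chase and Sweedler \cite{CS}. Let a finitely generated projective bialgebra
$H$ coact partially on an algebra $A$, with coinvariants $T$. The theorem says that
four properties are equivalent: $A$ is a faithfully flat Galois extension of $T$;
$A$ is a $T$-progenerator whose endomorphism ring is the partial smash product;
a certain Morita context is strict; and induction is an equivalence between
$T$-modules and relative Hopf modules.

In \cite{CJ} this is deduced from a theorem of Caenepeel on corings
\cite[Theorem 4.7]{C}, which draws on descent theory and Morita theory.
The delicate point is to show that a faithfully flat Galois extension is finitely
generated and projective. Ordinary descent of projectivity does not apply, because
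$A$ is assumed faithfully flat on the wrong side (Remark~\ref{re:side}).
The established route, see \cite[Sec.~4]{CDV} and \cite{Ab}, has three stages.
One proves a structure theorem for all comodules over a Galois coring, as in
\cite[Theorem 5.6]{Br}. One then turns modules over the dual ring into comodules.
Finally, Morita theory gives the finiteness of $A$.
There is also a direct construction of a dual basis from an integral, due to Kreimer and
Takeuchi \cite{KT}. Its partial versions \cite{AB,CFPQT} require a finite dimensional
Hopf algebra over a field and a symmetric partial action.

We show that the three stages can be replaced by one short lemma on modules.
The map that detects finite dual bases is defined with coefficients in any $T$-bimodule,
and its source and target are left exact in the coefficients.
The Galois condition makes it bijective whenever the coefficients form a
$(T,A)$-bimodule. Since $T$ is the kernel of a map between two of these, it is
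bijective for $T$ as well. The theorem then follows from one cycle of four direct
implications, in its original generality: the base is any commutative
ring, and neither an antipode nor symmetry is assumed.

The idea of using flatness to preserve a kernel comes from descent theory, where it is
applied to every comodule. Our contribution is to apply it to $T$ alone, in the form of
Lemma~\ref{le:basis}. A related statement, for flat modules already known
to be finitely generated over a commutative ring, is \cite[Theorem 3.3]{Ta}.
The three easier implications are adapted from earlier work:
$2)\Rightarrow 3)\Rightarrow 4)$ from Caenepeel, Vercruysse and Wang \cite{CVW}
and Abuhlail \cite{Ab}, and $4)\Rightarrow 1)$ from Brzezi\'nski \cite{Br}.

Section~\ref{se:1} contains the lemma. Section~\ref{se:2} recalls the objects that occur
in the theorem and verifies their formal properties, so that no result of the
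papers above has to be assumed. The theorem is proved in Section~\ref{se:3}.

\section{Flat modules and dual bases}\label{se:1}
A left module $P$ over a ring $T$ is finitely generated and projective if and only if
it has a finite dual basis, that is, finitely many $\varphi_i\in{}_T\Hom(P,T)$ and
$p_i\in P$ with $x=\sum_i\varphi_i(x)p_i$ for all $x\in P$. It is a progenerator
if, in addition, its trace ideal $\sum_{\varphi\in{}_T\Hom(P,T)}\varphi(P)$ equals $T$.

\begin{lemma}\label{le:basis}
Let $T$ be a subring of $A$. Assume that $T$ is the kernel of a $T$-bimodule map
$d:A\to X$, where $X$ is a $(T,A)$-bimodule. If $P$ is a flat left $T$-module and
$L=A\ot_TP$ is finitely generated and projective over $A$, then $P$ is finitely generated
and projective over $T$.
\end{lemma}

\begin{proof}
Write $[P,Y]={}_T\Hom(P,Y)$. For a $T$-bimodule $Y$, consider the natural map
$$\nu_Y:[P,Y]\ot_TP\to[P,Y\ot_TP],\qquad \nu_Y(\varphi\ot p)(x)=\varphi(x)\ot p.$$
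If $Y$ is a $(T,A)$-bimodule, then $\nu_Y$ is identified with the map
$[P,Y]\ot_AL\to[P,Y\ot_AL]$ given by the same formula. This map is bijective for
finitely generated free $L$, and hence for direct summands of such modules.
Thus $\nu_A$ and $\nu_X$ are bijective. As $P$ is flat, the commutative diagram
$$\begin{array}{ccccccc}
0&\to&[P,T]\ot_TP&\to&[P,A]\ot_TP&\to&[P,X]\ot_TP\\[3pt]
&&\big\downarrow{\scriptstyle\nu_T}&&\big\downarrow{\scriptstyle\nu_A}&&
\big\downarrow{\scriptstyle\nu_X}\\[3pt]
0&\to&[P,P]&\to&[P,A\ot_TP]&\to&[P,X\ot_TP]
\end{array}$$
has exact rows. So $\nu_T$ is bijective, and
$\nu_T^{-1}({\rm id}_P)=\sum_i\varphi_i\ot p_i$ is a finite dual basis.
\end{proof}

\begin{remark}\label{re:side}
The usual descent from $A\ot_TP$ to $P$ assumes that $A$ is faithfully flat as a
\emph{right} $T$-module, and the sides cannot be exchanged. Let $k$ be a field,
$T=k[t]$ and $A=k\langle s,t\rangle/(st-1)$. Then $A$ is a free left $T$-module on the
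powers of $s$. The module $P=T/Tt$ is not projective, although $A\ot_TP=A/At=0$.
Flatness of $P$ alone is not enough either, as $T=\mathbb Z$, $A=P=\mathbb Q$ shows.
\end{remark}

\section{Partial comodule algebras and relative Hopf modules}\label{se:2}
The definitions in this section are those of \cite{CJ}. Let $k$ be a commutative
ring, $(H,\delta,\epsilon)$ a $k$-bialgebra and $A$ a $k$-algebra. We write
$\delta(h)=h_{(1)}\ot h_{(2)}$. When $\delta$ or $\epsilon$ is applied to a tensor,
it acts on the last factor. For a $k$-linear map $\rho:M\to M\ot H$, we write
$\rho(m)=m_{[0]}\ot m_{[1]}$ and $\rho^2=(\rho\ot H)\circ\rho$.

Fix a $k$-linear map $\rho:A\to A\ot H$ and put $e=\rho(1)$. For a right
$A$-module $M$ with a $k$-linear map $\rho:M\to M\ot H$, consider the conditions
\begin{align}
\rho(ma)&=\rho(m)\rho(a),\label{eq:mult}\\
\epsilon(\rho(m))&=m,\label{eq:counit}\\
\rho^2(m)&=\delta(\rho(m))(e\ot1),\label{eq:coass}
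\end{align}
for all $m\in M$ and $a\in A$, where products are taken factor by factor.
The algebra $A$ is a \emph{right partial $H$-comodule algebra} if they hold for $M=A$.
We assume this from now on. In particular, $e\rho(a)=\rho(a)=\rho(a)e$.

The modules satisfying (\ref{eq:mult}--\ref{eq:coass}) are the
\emph{relative Hopf modules}. With the $A$-linear maps commuting with $\rho$,
they form a category $\Mm_A^H$. In \cite{CJ}, the last factor in \eqref{eq:coass} is
$\rho^2(1)=\delta(e)(e\ot 1)$. This gives the same condition, as $\rho(m)e=\rho(m)$.

Put $M^\co=\{n\in M\mid\rho(n)=(n\ot1)e\}$ and $T=A^\co$. By \eqref{eq:mult},
\begin{equation}\label{eq:co}
\rho(na)=(n\ot1)\rho(a)\qquad(n\in M^\co,\ a\in A).
\end{equation}
Hence $T$ is a subalgebra, $M^\co$ is a right $T$-module, and the coaction of $A$
is left $T$-linear. We obtain adjoint functors $F:\Mm_T\to\Mm_A^H$ and
$G:\Mm_A^H\to\Mm_T$, where $F(N)=N\ot_TA$ with coaction $N\ot_T\rho$, and
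$G(M)=M^\co$. The unit and counit are
$$\eta_N(n)=n\ot1,\qquad \zeta_M(n\ot a)=na.$$

\subsubsection*{The canonical map}
Let $\Cc=(A\ot H)e$; it is denoted by $\ul{A\ot H}$ in \cite{CJ}. It is an
$A$-bimodule via $acb=(a\ot1)c\rho(b)$. In this notation $\rho(a)=ea$ and
$T=\{t\in A\mid et=te\}$, and the canonical map is
$$\can:A\ot_TA\to\Cc,\qquad\can(a\ot b)=aeb.$$

\begin{lemma}\label{le:C}
The coaction $\rho_\Cc(c)=\delta(c)(e\ot1)$ makes $\Cc$ a relative Hopf module.
The map $a\mapsto ae$ is an isomorphism $A\to\Cc^\co$ of right $T$-modules,
and it identifies $\can$ with $\zeta_\Cc$.
\end{lemma}

\begin{proof}
We compute in the algebras $A\ot H^{\ot n}$. The element $\rho(a)$ acts on $\Cc\ot H$
as right multiplication by $\rho^2(a)=(e\ot1)\rho^2(a)$. So \eqref{eq:mult} follows from
$\rho_\Cc(c\rho(a))=\delta(c)\rho^2(a)=\rho_\Cc(c)\rho^2(a)$.
Condition \eqref{eq:counit} reads $ce=c$. Put $e'=\rho^2(1)$. The two sides of
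\eqref{eq:coass} are
$$\delta^2(c)\bigl(\delta(e)(e\ot1)\ot1\bigr)\quad\mbox{and}\quad
\delta^2(c)\bigl((e\ot1)e'\ot1\bigr),$$
and both equal $\delta^2(c)(e'\ot1)$.
An element $c$ is coinvariant if and only if $\delta(c)(e\ot1)=(c\ot1)e'$.
This holds for $c=ae$. Conversely, applying the counit to the middle factor gives
$c=\epsilon(c)e$. The remaining claims follow from $\epsilon(ae)=a$ and $aet=ate$
for $t\in T$.
\end{proof}

\subsubsection*{The Morita context}
Extend $f\in\Hom(H,A)$ to $\hat f:A\ot H\to A$ by $\hat f(a\ot h)=af(h)$, and put
$\bar h=(1\ot h)e\in\Cc$. Let
$$R=\ul{\#}(H,A)=\{f\in\Hom(H,A)\mid f(h)=1_{[0]}f(h1_{[1]})\mbox{ for all }h\in H\}.$$
The condition says that $f(h)=\hat f(\bar h)$. Thus $f\mapsto\hat f|_\Cc$ is a bijection
$R\to{}_A\Hom(\Cc,A)$, whose inverse sends $\varphi$ to $h\mapsto\varphi(\bar h)$.
For $f,g\in\Hom(H,A)$, $a\in A$, and $m$ in a relative Hopf module, define
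\begin{gather*}
D_f(h)=(1\ot h_{(1)})\rho(f(h_{(2)})),\qquad (f\#g)(h)=\hat g(D_f(h)),\\
1_R(h)=\epsilon(h)1_A,\qquad (fa)(h)=f(h)a,\qquad m\cdot f=m_{[0]}f(m_{[1]}).
\end{gather*}
Finally, let $Q=\{q\in R\mid D_q(h)=q(h)e\mbox{ for all }h\in H\}$.
Clearly $1_R\in R$ and $RA\subset R$. The definitions, \eqref{eq:counit} and
\eqref{eq:co} give, for $m\in M$ and $n\in M^\co$,
\begin{equation}\label{eq:rules}
m\cdot1_R=m,\qquad m\cdot(fa)=(m\cdot f)a,\qquad(na)\cdot f=n(a\cdot f).
\end{equation}

\begin{lemma}\label{le:R}
1) $(R,\#,1_R)$ is a ring. It acts on the right on every $M\in\Mm_A^H$,
and its action on $\Cc$ is faithful.\\
2) If $q\in Q$, then $M\cdot q\subset M^\co$ for every $M\in\Mm_A^H$. Conversely,
if $q\in R$ and $\Cc\cdot q\subset\Cc^\co$, then $q\in Q$.
\end{lemma}

\begin{proof}
Take $f,g\in R$. By \eqref{eq:mult} and \eqref{eq:coass},
$$\rho(m\cdot f)=(m_{[0]}\ot m_{[1](1)})\,e\,\rho(f(m_{[1](2)}))
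=(m_{[0]}\ot1)D_f(m_{[1]}).$$
This gives $(m\cdot f)\cdot g=m\cdot(f\#g)$, and the first claim of 2).
Next, $\rho_\Cc(\bar h)=(1\ot\delta(h))\rho^2(1)$, so
$$\bar h\cdot f=(1\ot h_{(1)})\rho\bigl(1_{[0]}f(h_{(2)}1_{[1]})\bigr)=D_f(h),
\qquad \epsilon(\bar h\cdot f)=f(h).$$
Therefore $f\#g$ comes from the left $A$-linear map $c\mapsto\hat g(c\cdot f)$, and
lies in $R$. Also, $f$ is determined by its action on $\Cc$, so the ring axioms for
$R$ follow from those for composition of maps. Lastly, if
$D_f(h)=\bar h\cdot f$ lies in $\Cc^\co=Ae$, then applying $\epsilon$ shows that it
equals $f(h)e$.
\end{proof}

By Lemma~\ref{le:R}, $Q$ is a left ideal of $R$, $QT\subset Q$, and $A\cdot Q\subset T$.
Letting both sides act on $\Cc$ and using \eqref{eq:rules}, we find
$f\#(qa)=(f\#q)a$ and $(qa)\#f=q(a\cdot f)$ for $f\in R$, $q\in Q$ and $a\in A$.
Together with \eqref{eq:rules} for $M=A$, these identities say that
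$$\tau:A\ot_RQ\to T,\quad a\ot q\mapsto a\cdot q,\qquad
\mu:Q\ot_TA\to R,\quad q\ot a\mapsto qa$$
define a Morita context $(T,R,A,Q,\tau,\mu)$. It is \emph{strict} if $\tau$ and $\mu$
are bijective. For this it suffices that both images contain $1$. Indeed, the images
are ideals, and if $\tau(z)=1$, then $w=w\tau(z)=\tau(w)z$ for all $w\in A\ot_RQ$.
The same argument applies to $\mu$.

\section{Partial Hopf-Galois theory}\label{se:3}
Let $H$ now be finitely generated and projective over $k$. Then $\Cc$, a direct
summand of $A\ot H$, is a finitely generated projective left $A$-module. Consider
$$\theta:R^{\rm op}\to{}_T\End(A),\qquad\theta(f)(b)=a\cdot f\big|_{a=b}=\hat f(\can(1\ot b)).$$
This is a ring morphism. Under the identifications $R\cong{}_A\Hom(\Cc,A)$ and
${}_T\End(A)\cong{}_A\Hom(A\ot_TA,A)$, it is the left $A$-dual of $\can$.

In \cite{CJ}, the domain of $\theta$ is written as the partial smash product
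$\ul{A^{\rm op}\#H^{*{\rm cop}}}=(A\ot H^*)(1\ot\epsilon)$, for the multiplication
$$(a\ot h^*)(b\ot g^*)=h^*_{(2)}(b_{[1]})\,b_{[0]}a\ot h^*_{(1)}*g^*.$$
This is a change of notation only. The isomorphism $A\ot H^*\cong\Hom(H,A)$ turns this
multiplication into $(f,g)\mapsto g\#f$. It turns right multiplication by
$1\ot\epsilon$ into the projection $f\mapsto(h\mapsto\hat f(\bar h))$ onto $R$.
It therefore identifies the partial smash product with $R^{\rm op}$, and $\theta$ sends
$(a\ot h^*)(1\ot\epsilon)$ to $b\mapsto h^*(b_{[1]})b_{[0]}a$, as in \cite{CJ}.

\begin{theorem}[{Caenepeel and Janssen \cite[Theorem 5.2]{CJ}}]
Let $H$ be a bialgebra that is finitely generated and projective over the commutative
ring $k$, let $A$ be a right partial $H$-comodule algebra, and let $T=A^\co$.
The following are equivalent:
\begin{enumerate}
\item[1)] $A$ is a faithfully flat partial $H$-Galois extension of $T$, that is,
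$\can$ is bijective and $A$ is a faithfully flat left $T$-module;
\item[2)] $\theta$ is bijective and $A$ is a progenerator as a left $T$-module;
\item[3)] $(T,\ul{\#}(H,A),A,Q,\tau,\mu)$ is a strict Morita context;
\item[4)] $F$ and $G$ are inverse equivalences between $\Mm_T$ and $\Mm_A^H$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow2)}$. The map $\theta$ is bijective, being the dual of $\can$.
The map $d:A\to\Cc$, $d(a)=ea-ae$, is a $T$-bimodule map with kernel $T$, and
$A\ot_TA\cong\Cc$ is finitely generated and projective over $A$.
By Lemma~\ref{le:basis} with $P=A$, the left $T$-module $A$ has a finite dual basis.
Its trace ideal $J$ therefore satisfies $JA=A$. This means that $(T/J)\ot_TA=0$,
and faithful flatness gives $J=T$.

\smallskip
$\ul{2)\Rightarrow3)}$. The left $A$-modules $A\ot_TA$ and $\Cc$ are finitely generated
and projective, hence reflexive. As the dual of $\can$ is bijective, so is $\can$.
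In particular, $\Cc$ is spanned by elements $nb$ with $n\in\Cc^\co=Ae$ and $b\in A$.
Take $\varphi\in{}_T\Hom(A,T)\subset{}_T\End(A)$ and put $q=\theta^{-1}(\varphi)$.
By \eqref{eq:rules}, $(nb)\cdot q=n\varphi(b)\in\Cc^\co$, so $q\in Q$ by
Lemma~\ref{le:R}. Since $\varphi(b)=\tau(b\ot q)$, the image of $\tau$ contains
the trace ideal, which is $T$.
Now let $(\varphi_i,b_i)$ be a finite dual basis of $A$, and
$q_i=\theta^{-1}(\varphi_i)\in Q$. Then $\theta(\sum_iq_ib_i)={\rm id}_A$, so
$\mu(\sum_iq_i\ot b_i)=1_R$.

\smallskip
$\ul{3)\Rightarrow4)}$. Choose $q_i,p_j\in Q$ and $b_i,a_j\in A$ with
$\sum_iq_ib_i=1_R$ and $\sum_ja_j\cdot p_j=1$. The map
$$M\to M^\co\ot_TA,\qquad m\mapsto\sum_im\cdot q_i\ot b_i,$$
is inverse to $\zeta_M$. Indeed, \eqref{eq:rules} gives $\sum_i(m\cdot q_i)b_i=m$
and, for $n\in M^\co$,
$$\sum_i(na)\cdot q_i\ot b_i=\sum_in\ot(a\cdot q_i)b_i=n\ot a.$$
Next, $a\mapsto\sum_j(aa_j)\cdot p_j$ is a left $T$-linear map $A\to T$ fixing $1$.
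For $N\in\Mm_T$, it induces $\pi:N\ot_TA\to N$ with $\pi(n\ot1)=n$.
If $z\in N\ot_TA$ is coinvariant, then by \eqref{eq:rules},
$$\pi(z)\ot1=\sum_j(za_j)\cdot p_j=z\sum_ja_j\cdot p_j=z.$$
So $\pi$ restricts to an inverse of $\eta_N$.

\smallskip
$\ul{4)\Rightarrow1)}$. By Lemma~\ref{le:C}, $\can=\zeta_\Cc$ is bijective.
Let $u$ be an injective map of right $T$-modules. Since $H$ is flat over $k$,
$K=\ker F(u)$ is a relative Hopf submodule of the source of $F(u)$. We have
$G(K)\subset\ker GF(u)\cong\ker u=0$, and hence $K\cong FG(K)=0$. Thus $A$ is a flat
left $T$-module. It is faithfully flat, because $F(N)=0$ implies $N\cong GF(N)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} J. Y. Abuhlail, Morita contexts for corings and equivalences,
arXiv:math/0302008.

\bibitem{AB} M. M. S. Alves and E. Batista, Partial Hopf actions, partial invariants
and a Morita context, arXiv:0901.0959.

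\bibitem{Br} T. Brzezi\'nski, The structure of corings: induction functors,
Maschke-type theorem, and Frobenius and Galois-type properties,
{\sl Algebr. Represent. Theory} {\bf 5} (2002), 389--410; arXiv:math/0002105.

\bibitem{C} S. Caenepeel, Galois corings from the descent theory point of view,
{\sl Fields Inst. Commun.} {\bf 43} (2004), 163--186; arXiv:math/0311377.

\bibitem{CDV} S. Caenepeel, E. De Groot and J. Vercruysse, Galois theory for comatrix
corings: descent theory, Morita theory, Frobenius and separability properties,
arXiv:math/0406436.

\bibitem{CJ} S. Caenepeel and K. Janssen, Partial (co)actions of Hopf algebras and
partial Hopf-Galois theory, arXiv:math/0610524.

\bibitem{CVW} S. Caenepeel, J. Vercruysse and S. Wang, Morita theory for corings and
cleft entwining structures, {\sl J. Algebra} {\bf 276} (2004), 210--235;
arXiv:math/0206198.

\bibitem{CFPQT} F. Castro, D. Freitas, A. Paques, G. Quadros and T. Tamusiunas,
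Partial Hopf-Galois theory, arXiv:2112.05177.

\bibitem{CS} S. U. Chase and M. E. Sweedler, {\sl Hopf algebras and Galois theory},
Lecture Notes in Math. {\bf 97}, Springer, Berlin, 1969.

\bibitem{KT} H. F. Kreimer and M. Takeuchi, Hopf algebras and Galois extensions of an
algebra, {\sl Indiana Univ. Math. J.} {\bf 30} (1981), 675--692.

\bibitem{Ta} A. Tarizadeh, On the projectivity of finitely generated flat modules,
{\sl Extracta Math.} {\bf 35} (2020), 55--67; arXiv:1701.07735.
\end{thebibliography}
\end{document}
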